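\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of a.s. GWP for BBM]
{A short proof of almost sure global well-posedness for the BBM equation below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
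We give an elementary proof of Forlano's theorem that the Benjamin-Bona-Mahony equation on the circle is almost surely globally well-posed for log-correlated Gaussian initial data, which lie just outside $L^2(\T)$. The equation is treated as an ordinary differential equation in $H^{1/2}(\T)$, and blow-up is excluded by cutting the solution at a single frequency. The proof uses no $I$-operator, no commutator estimate and no Wiener chaos estimate. A separate one-page argument recovers Forlano's recent extension to Gaussian data of any regularity above $-\frac14$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the Benjamin-Bona-Mahony equation (BBM) on the circle $\T=\R/2\pi\Z$:
\begin{equation}\label{BBM0}
\begin{cases}
\dt u-\partial_{xxt}u+\dx u+\frac12\dx(u^2)=0,\\
u|_{t=0}=u_0,
\end{cases}
\qquad (x,t)\in\T\times\R.
\end{equation}
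The equation was introduced in \cite{Peregrine,BBM} to describe long water waves of small amplitude. Its smooth solutions have constant $H^1$-norm.

Since our solutions will not be square integrable, we first say what the equation means. We give $\T$ the normalised Lebesgue measure and set $\jb n=(1+n^2)^{1/2}$ and $\|f\|_{H^s}^2=\sum_n\jb n^{2s}|\widehat f(n)|^2$. The sharp Fourier projections onto $\{|n|\le N\}$, $\{|n|>N\}$ and $\{n\neq0\}$ are denoted by $\PP_{\le N}$, $\PP_{>N}$ and $\PP_{\ne0}$. Let
\[
J=-(1-\dx^2)^{-1}\dx,\qquad S(t)=e^{tJ}.
\]
Then $S(t)$ is a unitary group on every $H^s$, and
\begin{equation}\label{J}
\|Jf\|_{H^s}\le\|f\|_{H^{s-1}}.
\end{equation}
As $J$ annihilates constants, only the non-zero modes of $u^2$ enter \eqref{BBM0}. We therefore write the equation as
\begin{equation}\label{BBM}
\dt u=J\big(u+\tfrac12Q(u)\big),\qquad
Q(u):=\lim_{K\to\infty}\PP_{\ne0}\big[(\PP_{\le K}u)^2\big],
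\end{equation}
with the limit taken in the sense of distributions. For $u\in L^2$, this is \eqref{BBM0}. A \emph{solution} of \eqref{BBM} is a solution of the Duhamel equation
\begin{equation}\label{Duhamel}
u(t)=S(t)u_0+\frac12\int_0^tS(t-t')JQ(u(t'))\,dt'.
\end{equation}
This is the formulation of \cite{F1}, in whose notation $J=-i\varphi(D_x)$ and $JQ(u)=-i\mathcal N(u)$.

Bona and Tzvetkov \cite{BT} proved global well-posedness in $H^s(\R)$ for $s\ge0$, and Roum\'egoux \cite{Roum} treated the circle. For $s<0$ the solution map is discontinuous \cite{Panthee,BD,F1}. This led Forlano \cite{F1} to study the random data
\begin{equation}\label{data}
u_0^\omega(x)=\sum_{n\in\Z}\frac{g_n(\omega)}{\jb n^{\al}}e^{inx}.
\end{equation}
Here $\{g_n\}_{n\ge0}$ are independent standard Gaussian variables, real for $n=0$ and complex for $n\ge1$, with $\E|g_n|^2=1$, and $g_{-n}=\overline{g_n}$. When $\al\le\frac12$, these data almost surely lie outside $L^2$.

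\subsection{Almost sure global well-posedness}

Our purpose is to give a short proof of the main theorem of \cite{F1}.\footnote{We follow the numbering of the arXiv version of \cite{F1}. The range $0<s<1$ below is the whole range of the local theory in \cite[Theorem 1.1]{F1}.}

\begin{theorem}[{Forlano \cite[Theorem 1.5]{F1}}]\label{THM:main}
Let $\al=\frac12$. For almost every $\omega$, the equation \eqref{BBM} has a global solution $u$ with initial data \eqref{data} such that
\[
u\in S(t)u_0^\omega+C(\R;H^s(\T))\subset C(\R;H^{-\varepsilon}(\T))
\]
for all $0<s<1$ and $\varepsilon>0$. For each such $s$, the solution is unique in $S(t)u_0^\omega+C(\R;H^s(\T))$.
\end{theorem}

The difficulty is that the nonlinear part of the solution narrowly misses the energy space $H^1$. In \cite{F1}, it is smoothed by the $I$-operator of \cite{CKSTT}, following the work of Gubinelli, Koch, Oh and Tolomeo \cite{GKOT,Tol} on stochastic wave equations. This requires two commutator estimates, one for the square of the remainder and one for its product with the random linear solution. The proof also uses product estimates in $W^{s,p}$, Wiener chaos and Kolmogorov-type bounds for time-dependent random objects, and a limiting argument from mollified data. Forlano's second proof \cite{F2}, which covers rougher data, keeps the $I$-method and adds a second frequency parameter and an auxiliary equation.

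We argue as follows. The difference $v=u-u_0^\omega$ solves an autonomous ordinary differential equation in $H^{1/2}$. Write $v=\ell+h$, with $\ell=\PP_{\le N}v$ and $h=\PP_{>N}v$. As long as $\|h\|_{H^{1/2}}\le1$, the usual energy identity gives
\[
\frac{d}{dt}\|\ell\|_{H^1}^2\les\big(1+\|\PP_{\le2N}u_0^\omega\|_{L^2}\big)\|\ell\|_{H^1}^2+N^{2\dl}
\]
for any small $\dl>0$. This inequality is \emph{linear}, because the term cubic in $\ell$ vanishes exactly. Its coefficient is typically of size $\sqrt{\log N}$, so on a bounded time interval $\ell$ stays below a small power of $N$. On the other hand, the smoothing \eqref{J} puts a factor $N^{\dl-1/2}$ in front of every term in the equation for $h$. Hence $h$ cannot reach size one, and the argument closes. The only analytic input is a Sobolev product estimate, and the only probabilistic estimates are second moments.

\begin{remark}
Several of the ingredients come from earlier work. Solving for a smoother remainder goes back to \cite{McKean,Bo96,DPD}. The expansion about the time-independent datum is used in \cite{F2}, after the shift $u\mapsto u+1$, and it is observed there that second moments of the quadratic object then suffice. The bound $|\int f\ell\,\dx\ell\,dx|\les\|f\|_{L^2}\|\ell\|_{H^1}^2$ is the key estimate of \cite{BT}. Playing a logarithmic loss against a power gain is the mechanism of \cite{GKOT,Tol,F1}. Decompositions into a large smooth part and a small rough part are classical: the data are split in \cite{Bo98,BT}, and Hairer and Rosati \cite{HR} use a dynamical splitting for the stochastic Navier-Stokes equations. Our observation is that for BBM one can project the remainder itself and estimate its two pieces separately, so that no commutator arises.
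\end{remark}

\subsection{Rougher initial data}

In \cite{F2}, Theorem~\ref{THM:main} was extended to all $\al>\frac14$. This range is optimal, in that $Q(u_0^\omega)$ does not exist for $\al\le\frac14$; see \cite[Subsection 3.2]{F1} and \cite{LLOT}. Our local theory covers $\al>\frac14$ at no extra cost, and one more page gives the extension too.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{F2}}]\label{THM:rough}
Let $\frac14<\al\le\frac12$. For almost every $\omega$ and every $s\in(\frac12-\al,2\al)$, the equation \eqref{BBM} with initial data \eqref{data} has a unique solution $u\in S(t)u_0^\omega+C(\R;H^s(\T))$. It does not depend on $s$, and for every $\s\in(\frac12-\al,\frac14)$,
\begin{equation}\label{growth}
\|u(t)-u_0^\omega\|_{H^{1/2}}\le C(\omega,\s)\jb t^{\frac{6}{1-4\s}}.
\end{equation}
\end{theorem}

Here the strategy is that of \cite{F2}: the low frequencies of the data are moved into the unknown, and a modified energy is shown to obey a Riccati inequality. The simplification lies in the choice of energy. For ours, the cubic estimate that replaces the commutator bound of \cite[Lemma 4.3]{F1} (see also \cite{Wang}) comes from one integration by parts, and no auxiliary equation is needed.

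Section~\ref{SEC:tools} contains the product estimate and the construction of $Q(u_0^\omega)$. Section~\ref{SEC:local} reduces BBM to an ordinary differential equation, and Section~\ref{SEC:global} completes the proof of Theorem~\ref{THM:main}. Section~\ref{SEC:rough}, which is not needed for Theorem~\ref{THM:main}, proves Theorem~\ref{THM:rough}. No result of \cite{F1} or \cite{F2} is used in the proofs.

\section{Deterministic and probabilistic estimates}\label{SEC:tools}

\subsection{Deterministic estimates}

The next two lemmas are standard. We include their proofs.

\begin{lemma}\label{LEM:sum}
If $0\le c\le\min(a,b)$ and $a+b-c>1$, then
\[
\sum_{k\in\Z}\jb k^{-a}\jb{n-k}^{-b}\les\jb n^{-c}.
\]
\end{lemma}

\begin{proof}
The larger of $\jb k$ and $\jb{n-k}$ is at least $\frac12\jb n$. Hence the summand is at most $2^c\jb n^{-c}\min(\jb k,\jb{n-k})^{-(a+b-c)}$. The sum of the last factor over $k$ is bounded uniformly in $n$.
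\end{proof}

\begin{lemma}\label{LEM:prod}
Let $0\le\s<r\le\frac12$. Multiplication of trigonometric polynomials extends continuously, with the bounds
\begin{align}
\|vw\|_{H^{\s}}&\les\|v\|_{H^r}\|w\|_{H^{1/2}},\label{P1}\\
\|fv\|_{H^{-1/2}}&\les\|f\|_{H^{-\s}}\|v\|_{H^r},\label{P2}\\
\|fw\|_{H^{-r}}&\les\|f\|_{H^{-\s}}\|w\|_{H^{1/2}}.\label{P3}
\end{align}
\end{lemma}

\begin{proof}
By Cauchy-Schwarz and Lemma~\ref{LEM:sum} with $(a,b,c)=(2r,1,2\s)$,
\[
\jb n^{2\s}|\widehat{vw}(n)|^2\les\sum_k\jb k^{2r}|\widehat v(k)|^2\,\jb{n-k}|\widehat w(n-k)|^2.
\]
Summing over $n$ gives \eqref{P1}. Hence $|\int_\T fvw\,dx|\les\|f\|_{H^{-\s}}\|v\|_{H^r}\|w\|_{H^{1/2}}$, and \eqref{P2} and \eqref{P3} follow by duality.
\end{proof}

\subsection{The stochastic objects}

We use the martingale convergence theorem in the following form: a martingale with values in a separable Hilbert space that is bounded in mean square converges almost surely and in mean square. (It follows from the scalar case by applying Doob's $L^2$ inequality in each coordinate and using dominated convergence.)

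\begin{proposition}\label{PROP:random}
Let $\frac14<\al\le\frac12$. There is an event $\Sigma$ of probability one on which $u_0=u_0^\omega$ has the following properties.
\begin{enumerate}
\item[(i)] $u_0\in H^{-\s}$ for every $\s>\frac12-\al$.
\item[(ii)] The sequence $q_K:=\PP_{\ne0}[(\PP_{\le K}u_0)^2]$ converges in $H^{s-1}$ for every $s<2\al$. We denote its limit by $q=Q(u_0)$.
\item[(iii)] If $\al=\frac12$, then $\displaystyle\liminf_{N\to\infty}\frac{\|\PP_{\le2N}u_0\|_{L^2}}{\log N}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to treat countably many $\s$ and $s$, so we may fix them. Property (i) holds because $\E\|u_0\|_{H^{-\s}}^2=\sum_n\jb n^{-2\s-2\al}<\infty$. If $\al=\frac12$, then $\E\|\PP_{\le2N}u_0\|_{L^2}^2\les\log N$, and Fatou's lemma applied to $\|\PP_{\le2N}u_0\|_{L^2}^2/(\log N)^2$ gives (iii).

For (ii), let $d_K=\PP_{\le K}u_0-\PP_{\le K-1}u_0$ for $K\ge1$, so that
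\[
q_K-q_{K-1}=\PP_{\ne0}\big[2d_K\PP_{\le K-1}u_0+d_K^2\big].
\]
The function $d_K$ is centred and independent of $g_0,\dots,g_{K-1}$, and $\E[d_K(x)^2]=2\jb K^{-2\al}$ is constant in $x$. Thus $\{q_K\}$ is a martingale. For $n\ne0$, the identity $\E[g_kg_j]=\mathbf 1_{k+j=0}$ and the Gaussian pairing formula give
\[
\E\big[g_kg_{n-k}\overline{g_jg_{n-j}}\big]=\mathbf 1_{j=k}+\mathbf 1_{j=n-k}.
\]
Choose $c$ with $\max(0,2s-1)<c<4\al-1$, and note that $4\al-1\le2\al$. By Lemma~\ref{LEM:sum},
\[
\E\|q_K\|_{H^{s-1}}^2\le2\sum_{n\ne0}\jb n^{2s-2}\sum_k\jb k^{-2\al}\jb{n-k}^{-2\al}
\les\sum_n\jb n^{2s-2-c}<\infty,
\]
uniformly in $K$. The martingale convergence theorem now gives (ii).
\end{proof}

From now on, we fix $\omega\in\Sigma$ and argue deterministically. Constants may depend on $\omega$ and on the Sobolev exponents, but never on $t$ or on the frequency parameter $N$.

\section{Local theory on $\T$}\label{SEC:local}

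Substituting $u=u_0+v$ into \eqref{BBM} leads to the autonomous equation
\begin{equation}\label{ODE}
\dt v=JG(v),\quad v(0)=0,\qquad\text{where}\quad
G(v):=u_0+\tfrac12q+v+u_0v+\tfrac12v^2.
\end{equation}
We solve it by the Picard-Lindel\"of theorem. If a vector field on a Banach space is Lipschitz on bounded sets, this theorem says that solutions of the initial value problem are unique, that a maximal solution exists on an open interval, and that it is unbounded near any finite endpoint of that interval.

\begin{proposition}\label{PROP:local}
Let $\frac14<\al\le\frac12$ and $\frac12-\al<s<2\al$.
\begin{enumerate}
\item[(i)] The map $G:H^{\min(s,1/2)}\to H^{s-1}$ is Lipschitz on bounded sets, and
\begin{equation}\label{G}
\|G(w)\|_{H^{s-1}}\les1+\|w\|_{H^{1/2}}^2.
\end{equation}
\item[(ii)] The problem \eqref{ODE} has a maximal solution $v\in C^1((T_-,T_+);H^{1/2})$. If $T_\pm$ is finite, then $\|v(t)\|_{H^{1/2}}$ is unbounded as $t\to T_\pm$.
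\item[(iii)] The function $u=u_0+v$ belongs to $S(t)u_0+C((T_-,T_+);H^s)$, and it is the unique solution of \eqref{Duhamel} in this class.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $1-s>1-2\al\ge\frac12-\al$, we can choose $\s$ with $\frac12-\al<\s<\min(s,1-s)$. Use \eqref{P2} with $r=s$ if $s\le\frac12$, and \eqref{P3} with $r=1-s$ otherwise. In both cases,
\begin{equation}\label{bil}
\|fw\|_{H^{s-1}}\les\|f\|_{H^{-\s}}\|w\|_{H^{\min(s,1/2)}}.
\end{equation}
We have $u_0\in H^{-\s}\subset H^{s-1}$ and $q\in H^{s-1}$. So $G$ is the sum of a constant, a bounded linear map and a bounded quadratic map, which proves (i). By \eqref{J}, the vector field $JG$ is then Lipschitz on bounded subsets of $H^s$. The value $s=\frac12$ is admissible, and this gives (ii). Moreover, $JG$ is continuous from $H^{1/2}$ to $H^s$. Hence $v(t)=\int_0^tJG(v(t'))\,dt'$ also solves \eqref{ODE} in $H^s$, and it is the only solution there.

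It remains to identify \eqref{ODE} with \eqref{Duhamel}. Let $I=(T_-,T_+)$. Since $Ju_0\in H^s$, we have
\[
S(t)u_0-u_0=\int_0^tS(t')Ju_0\,dt'\in C(\R;H^s).
\]
Thus the classes $S(t)u_0+C(I;H^s)$ and $u_0+C(I;H^s)$ coincide. For $w\in H^s$, expand $(\PP_{\le K}u_0+\PP_{\le K}w)^2$ and let $K\to\infty$. Proposition~\ref{PROP:random}\,(ii) and \eqref{bil} show that $Q(u_0+w)$ exists and
\[
Q(u_0+w)=q+\PP_{\ne0}(2u_0w+w^2).
\]
So for $u=u_0+w$ with $w\in C(I;H^s)$, we have $JQ(u)\in C(I;H^s)$ and $J(u+\frac12Q(u))=JG(w)$. As $J$ is bounded on $H^{-\s}$, variation of constants shows that $u$ satisfies \eqref{Duhamel} if and only if $w(t)=\int_0^tJG(w(t'))\,dt'$. This proves (iii).
\end{proof}

\section{Global theory on $\T$}\label{SEC:global}

In this section $\al=\frac12$, and $v$ is the maximal solution of \eqref{ODE}.

\subsection{The a priori bound}

\begin{proposition}\label{PROP:bound}
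The norm $\|v(t)\|_{H^{1/2}}$ is bounded on every bounded subinterval of $(T_-,T_+)$.
\end{proposition}

\begin{proof}
We treat $[0,T)$, where $0<T\le T_+$ and $T<\infty$. Reversing time replaces $J$ by $-J$, which affects none of the estimates. Let $\dl=\frac1{10}$. By \eqref{G} with $s=1-\dl$,
\begin{equation}\label{Gdl}
\|G(w)\|_{H^{-\dl}}\les1+\|w\|_{H^{1/2}}^2.
\end{equation}
For an integer $N\ge2$, set
\[
\ell=\PP_{\le N}v,\qquad h=\PP_{>N}v,\qquad A_N=1+\|\PP_{\le2N}u_0\|_{L^2}.
\]
Let $\tau\in(0,T]$ be the largest number such that
\begin{equation}\label{boot}
\|h(t)\|_{H^{1/2}}\le1\qquad\text{for all }0\le t<\tau.
\end{equation}
All the estimates below are on $[0,\tau)$.

\medskip
\noindent$\bullet$ \textbf{Low frequencies.}
From the definition of $G$,
\[
G(v)=G(h)+(u_0+h)\ell+\ell+\tfrac12\ell^2.
\]
We have $\int_\T(\ell+\frac12\ell^2)\dx\ell\,dx=0$, and $\ell\,\dx\ell$ is a trigonometric polynomial of degree at most $2N$. Pairing the equation $(1-\dx^2)\dt v=-\dx G(v)$ with $\ell$ therefore gives
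\[
\frac12\frac{d}{dt}\|\ell\|_{H^1}^2
=\int_\T G(v)\,\dx\ell\,dx
=\int_\T G(h)\,\dx\ell\,dx+\int_\T(\PP_{\le2N}u_0+h)\,\ell\,\dx\ell\,dx.
\]
By \eqref{Gdl}, \eqref{boot} and the embedding $H^1\subset L^\infty$, the absolute value of the right-hand side is at most
\[
\|G(h)\|_{H^{-\dl}}\|\dx\ell\|_{H^\dl}+A_N\|\ell\|_{L^\infty}\|\dx\ell\|_{L^2}
\les N^\dl\|\ell\|_{H^1}+A_N\|\ell\|_{H^1}^2
\les A_N\big(N^{2\dl}+\|\ell\|_{H^1}^2\big).
\]
Since $\ell(0)=0$, Gronwall's inequality yields
\begin{equation}\label{low}
N^{2\dl}+\|\ell(t)\|_{H^1}^2\le N^{2\dl}e^{CTA_N}.
\end{equation}

\medskip
\noindent$\bullet$ \textbf{High frequencies.}
By \eqref{J}, \eqref{Gdl}, \eqref{boot} and \eqref{low},
\[
\|\dt h\|_{H^{1/2}}\le\|\PP_{>N}G(v)\|_{H^{-1/2}}
\les N^{\dl-\frac12}\big(1+\|v\|_{H^{1/2}}^2\big)
\les N^{3\dl-\frac12}e^{CTA_N}.
\]
Since $h(0)=0$ and $3\dl-\frac12=-\frac15$, we obtain
\begin{equation}\label{high}
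\|h(t)\|_{H^{1/2}}\le C'TN^{-\frac15}e^{CTA_N}.
\end{equation}

\medskip
\noindent$\bullet$ \textbf{Choice of $N$.}
By Proposition~\ref{PROP:random}\,(iii), $A_N=o(\log N)$ along some sequence $N\to\infty$. We can thus fix $N$ for which the right-hand side of \eqref{high} is at most $\frac12$. If $\tau<T$, then \eqref{boot} would persist beyond $\tau$ by continuity. Hence $\tau=T$, and \eqref{boot} and \eqref{low} bound $v=\ell+h$ in $H^{1/2}$ on $[0,T)$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:main}}

Propositions~\ref{PROP:bound} and~\ref{PROP:local}\,(ii) show that $(T_-,T_+)=\R$ for every $\omega\in\Sigma$. By Proposition~\ref{PROP:local}\,(iii), for each $0<s<1$, the function $u=u_0+v$ is the unique solution in $S(t)u_0+C(\R;H^s)$. This class lies in $C(\R;H^{-\varepsilon})$ because $u_0\in H^{-\varepsilon}$.\qed

\begin{remark}
The solution is also the limit of smooth solutions, for all times. Indeed, the solution of \eqref{BBM0} with data $\PP_{\le K}u_0$ is $\PP_{\le K}u_0+v_K$, where $v_K$ solves \eqref{ODE} with $(u_0,q)$ replaced by $(\PP_{\le K}u_0,q_K)$. By Proposition~\ref{PROP:random} and \eqref{bil}, the corresponding vector fields converge to $JG$ uniformly on bounded subsets of $H^{1/2}$. Gronwall's inequality then gives $v_K\to v$ in $C([-T,T];H^{1/2})$ for every $T$.
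\end{remark}

\section{Global theory for rougher data}\label{SEC:rough}

When $\al<\frac12$, the quantity $A_N$ grows like a power of $N$, and \eqref{high} is of no use. As in \cite{F2}, we move the low frequencies of $u_0$ into the unknown.

\subsection{A modified energy}

For an integer $N\ge1$, define an inner product on real-valued functions in $H^{1/2}$ by
\begin{equation}\label{ip}
(f,w)_N=\sum_{n\in\Z}\bigg(\frac{1+n^2}{1+N^{-2}n^2}+\jb n\mathbf 1_{|n|>N^2}\bigg)\widehat f(n)\overline{\widehat w(n)},
\end{equation}
and let $\|\cdot\|_N$ be its norm. Note that $(Jw,w)_N=0$. The fraction in \eqref{ip} lies between $\frac12\min(\jb n^2,N^2)$ and $\min(\jb n^2,N^2)$. Hence
\begin{equation}\label{equiv}
\|w\|_{H^{1/2}}\les\|w\|_N\les N^{\frac12}\|w\|_{H^{1/2}},\qquad
\|\PP_{\le N^2}w\|_N\le N\|\PP_{\le N^2}w\|_{L^2}.
\end{equation}

\begin{lemma}\label{LEM:cubic}
For real-valued $w\in H^{1/2}$, we have $|(J(w^2),w)_N|\les N^{-\frac32}\|w\|_N^3$.
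\end{lemma}

\begin{proof}
By density, we may assume that $w$ is a trigonometric polynomial. By \eqref{J}, \eqref{P1} and \eqref{equiv}, the second weight in \eqref{ip} contributes at most
\[
\|\PP_{>N^2}(w^2)\|_{H^{-1/2}}\|w\|_{H^{1/2}}
\le N^{-\frac32}\|w^2\|_{H^{1/4}}\|w\|_{H^{1/2}}\les N^{-\frac32}\|w\|_N^3.
\]
Define $y$ by $w=y-N^{-2}y_{xx}$. Since $\int y^2y_x=0$ and $-2\int yy_xy_{xx}=\int y_x^3$, the first weight contributes
\[
\int_\T w^2y_x\,dx=N^{-2}\int_\T y_x\big(y_x^2+N^{-2}y_{xx}^2\big)\,dx.
\]
By Plancherel, $\int_\T(y_x^2+N^{-2}y_{xx}^2)\,dx\le\|w\|_N^2$. By Cauchy-Schwarz,
\[
\|y_x\|_{L^\infty}\le\sum_n\frac{|n||\widehat w(n)|}{1+N^{-2}n^2}
\le\bigg(\sum_n\frac1{1+N^{-2}n^2}\bigg)^{\frac12}\|w\|_N\les N^{\frac12}\|w\|_N.
\]
Multiplying these two bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:rough}}

Let $v$ be the maximal solution of \eqref{ODE}. Fix $\s\in(\frac12-\al,\frac14)$, and set
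\[
\eta=N^{\s-\frac14},\qquad f_1=\PP_{\le N^2}u_0,\qquad f_2=\PP_{>N^2}u_0,\qquad w=f_1+v.
\]
Then \eqref{ODE} reads
\[
\dt w=J\big(w+\tfrac12w^2+f_2w+R\big),\qquad
R:=f_2+\tfrac12q-\big(f_2+\tfrac12f_1\big)f_1.
\]
Put $\s'=\frac38+\frac\s2\in(\s,\frac12)$. From \eqref{equiv}, \eqref{J} and \eqref{P2}, together with $u_0\in H^{-\s}$ and $q\in H^{-1/2}$, we get
\begin{align*}
\|w(0)\|_N&\le N\|f_1\|_{L^2}\les N^{1+2\s}=N^{\frac32}\eta^2,\\
\|JR\|_N&\les N^{\frac12}\big(1+\|u_0\|_{H^{-\s}}\|f_1\|_{H^{1/4}}\big)\les N^{1+2\s}=N^{\frac32}\eta^2,\\
\|J(f_2w)\|_N&\les N^{\frac12}\|f_2\|_{H^{-\s'}}\|w\|_{H^{1/2}}\les N^{\frac12-2(\s'-\s)}\|w\|_N=\eta\|w\|_N.
\end{align*}
Let $X=N^{-3/2}\|w\|_N$. These bounds and Lemma~\ref{LEM:cubic} give
\[
\Big|\frac{d}{dt}X^2\Big|\les X^3+\eta X^2+\eta^2X,\qquad X(0)\les\eta^2\le\eta.
\]
Thus $Y=(X^2+\eta^2)^{1/2}$ satisfies $|Y'|\le CY^2$ and $Y(0)\le C\eta$, with $C$ independent of $N$. Integrating $|(1/Y)'|\le C$, we find that $Y(t)\le2C\eta$ whenever $t\in(T_-,T_+)$ and $2C^2\eta|t|\le1$. For such $t$,
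\[
\|v(t)\|_{H^{1/2}}=\|w(t)-w(0)\|_{H^{1/2}}\les N^{\frac32}.
\]
Given $t\in(T_-,T_+)$, let $N$ be the least positive integer with $2C^2|t|\le N^{\frac14-\s}$. Then $N\les\jb t^{4/(1-4\s)}$, and we obtain \eqref{growth} on $(T_-,T_+)$. By Proposition~\ref{PROP:local}\,(ii), this interval is $\R$, and Proposition~\ref{PROP:local}\,(iii) completes the proof.\qed

\end{document}
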